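\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Affine Nash groups and rational addition theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hrushovski and Pillay that, over any real closed field $R$, every semialgebraically connected affine Nash group admits a Nash isogeny onto $H(R)^{0}$ for some algebraic group $H$ over $R$. The function field of $H$ is found by elementary field theory among the quotients of global Nash functions, and Weil's theorem on birational group laws then supplies $H$. No group configuration is needed. The non connected case follows by inducing to a wreath product.
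\end{abstract}

\section{Introduction and preliminaries}

The multiplication of a Nash group is given by algebraic functions, and that of an algebraic group by rational functions. Hrushovski and Pillay showed that for {\em affine} Nash groups the difference amounts to an isogeny. The result was stated over $\R$ in \cite{HP1}, and a corrected proof, valid over all real closed fields, was given in \cite{HP2}. The structure theory of these groups in \cite{FS} rests on it.

The proof in \cite{HP2} starts from Theorem A of \cite{HP1}, which uses the group configuration to produce a local isomorphism with an algebraic group. This is made global by means of the descending chain condition on Nash subsets and a quotient by a finite central subgroup. Non connected groups need a further argument with universal covers of complex Lie groups.

Here we work globally from the start. The group acts by translations on the fraction field $K$ of its ring of Nash functions. Uniqueness of minimal polynomials then shows that $K$ is algebraic over the field of those $f$ for which $f(xy)$ is a rational expression in functions of $x$ and functions of $y$. Two short lemmas turn this into a birational group law. Apart from basic semialgebraic geometry, the only result we quote is Weil's theorem (Fact \ref{weil}), a form of which is also the last step of the group configuration argument. The connected case is treated in section 2 and the general case in section 3. Theorem A of \cite{HP1}, which applies to non affine groups as well, is neither used nor reproved.

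Several of the ideas have a history. The use of the substitution $(u,v)\mapsto(u+a,v-a)$ on the minimal polynomial of $f(u+v)$ goes back to H.~A.~Schwarz (see \cite[Art.~389]{Hancock}), and it is akin to the passage from algebraicity to definability in the group configuration theorem. The closest earlier work we know is that of Baro, de Vicente and Otero \cite{BVO1}, who adapt Schwarz's argument to germs on $(\R^{n},+)$ and $(\C^{n},+)$ and obtain a rational addition theorem. In \cite{BVO2} they deduce, without model theory, that simply connected abelian locally $\C$-Nash groups are universal covers of algebraic groups. Step I below is a global and noncommutative counterpart of \cite{BVO1}. Working with all of $K$ removes the iteration and shrinking of neighbourhoods needed there, and a linear projection replaces the appeal to Bochner's theorem on separately rational functions. Passing to a finitely generated subfield in order to apply Weil's theorem also occurs in Perrin's approximation of group schemes \cite{Perrin}. Section 3 uses the wreath product embedding of Krasner and Kaloujnine \cite{KK}.

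\vspace{2mm}
\noindent
We fix a real closed field $R$ and follow the terminology of \cite{BCR}. Nash maps are the semialgebraic $C^{\infty}$ maps. An {\em affine Nash manifold} is a Nash submanifold of some $R^{n}$, and an {\em affine Nash group} is such a manifold with Nash group operations. A {\em Nash isogeny} is a surjective Nash homomorphism with finite kernel. For semialgebraic sets ``connected'' means semialgebraically connected, and $G^{0}$ is the identity component of $G$ in this sense. If $H$ is an algebraic group over $R$, then $H(R)$ is an affine Nash group of dimension $\dim H$. All our fields contain $R$, and generation and tensor products are taken over $R$.

``For almost all'' means for all points of some dense open semialgebraic set. If $V$ is such a subset of a Nash group $G$, then $G=VV$, since $V$ meets $gV^{-1}$ for every $g$.

We use the usual properties of dimension \cite[\S 2.8]{BCR}. The dimension of a semialgebraic set is the Krull dimension of its ring of polynomial functions, and is preserved by finite-to-one semialgebraic surjections. A semialgebraic subset of full dimension in a Nash manifold has nonempty interior. We also use the identity principle \cite[\S 8.1]{BCR}: on a connected affine Nash manifold, a Nash function vanishing on a nonempty open set is zero. So a nonzero Nash function is nonzero almost everywhere, and the Nash functions form an integral domain.

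\begin{Definition}
For a connected affine Nash manifold $M$, let $K(M)$ be the fraction field of the ring of Nash functions $M\to R$.
\end{Definition}

A surjective Nash map $N\to M$ induces an embedding $K(M)\to K(N)$ by substitution. For $Q=\sum p_{i}\otimes q_{i}\in K(M)\otimes K(N)$ we write $Q_{a}=\sum p_{i}(a)q_{i}\in K(N)$. This is defined for almost all $a\in M$.

\begin{Lemma}\label{basic}
Let $M\subseteq R^{n}$ and $N$ be connected affine Nash manifolds.
\newline
(i) $K(M)$ is algebraic over the field generated by the coordinate functions $t_{1},\dots,t_{n}$, and has transcendence degree $\dim M$.
\newline
(ii) If $Q\in K(M)\otimes K(N)$ is nonzero, then $Q_{a}\neq 0$ for almost all $a$. Hence $p\otimes q\mapsto p(x)q(y)$ embeds $K(M)\otimes K(N)$ in $K(M\times N)$.
\end{Lemma}
\begin{proof}
(i) For a Nash function $f$, the domains $R[t]$ and $R[t,f]$ are the rings of polynomial functions on $M$ and on the graph of $f$. Both therefore have Krull dimension, and so transcendence degree, equal to $\dim M$.

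(ii) Write $Q=\sum p_{i}\otimes q_{i}$ with the $q_{i}$ linearly independent over $R$ and $p_{1}\neq 0$. Then $Q_{a}\neq 0$ whenever it is defined and $p_{1}(a)\neq 0$.
\end{proof}

\begin{Fact}[Weil \cite{Weil}; see also {\cite[\S 5.1, Theorem 5]{BLR}}]\label{weil}
Let $X$ be a smooth geometrically integral variety over a field $k$, and $m:X\times X\dashrightarrow X$ a rational map over $k$. Suppose that $(u,v)\mapsto(u,m(u,v))$ and $(u,v)\mapsto(m(u,v),v)$ are birational, and that $m(m(u,v),w)=m(u,m(v,w))$ as rational maps. Then there are an algebraic group $H$ over $k$ and a birational map $X\dashrightarrow H$ over $k$ which carries $m$ to the multiplication of $H$.
\end{Fact}

\section{Algebraicity in the connected case}

\begin{Theorem}[Hrushovski--Pillay]\label{main}
For every connected affine Nash group $G$ over $R$ there are an algebraic group $H$ over $R$ and a Nash isogeny $\rho:G\to H(R)^{0}$.
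\end{Theorem}

Put $K=K(G)$. In Step I we find a suitable finitely generated subfield of $K$. In Step II we recognize it as the function field of an algebraic group, and read off $\rho$ from the action of $G$ on it.

Each $f\in K$ gives elements $f(x)$, $f(y)$, $f(xy)$ of $K(G\times G)$. For a subfield $F$ of $K$, let $F_{2}$ be the subfield of $K(G\times G)$ generated by all $f(x)$ and $f(y)$ with $f\in F$. By Lemma \ref{basic}(ii) it is the fraction field of $F\otimes F$. The {\em translates} of $f$ are the functions $z\mapsto f(azb)$ for $a,b\in G$. Left translation is written $(\lambda_{a}f)(z)=f(az)$, so that $\lambda_{ab}=\lambda_{b}\lambda_{a}$.

\vspace{2mm}
\noindent
{\em Step I.} Let
\[
L=\{f\in K: f(xy)\in K_{2}\}.
\]
This is a subfield of $K$. It is stable under translations and under the inversion $f(z)\mapsto f(z^{-1})$, because the substitutions $(x,y)\mapsto(ax,yb)$ and $(x,y)\mapsto(y^{-1},x^{-1})$ preserve $K_{2}$. The main point is that $L$ is large.

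\begin{Lemma}\label{large}
$K$ is algebraic over $L$.
\end{Lemma}
\begin{proof}
Let $h\in K$. Since $K_{2}$ contains the coordinate functions of $G\times G$, Lemma \ref{basic}(i) shows that $h(xy)$ has a minimal polynomial $T^{r}+c_{1}T^{r-1}+\dots+c_{r}$ over $K_{2}$. For $g\in G$, the substitution
\[
(x,y)\mapsto(xg,\,g^{-1}y)
\]
is an automorphism of $K(G\times G)$ which preserves $K_{2}$ and fixes $h(xy)$. So it fixes every $c_{i}$.

It follows that $c_{i}$ is a function of $xy$. Indeed, write $c_{i}=A/B$ with $A,B$ Nash, and choose $b\in G$ such that $B(\,\cdot\,,b)$ is not identically zero. We have
\[
A(x,y)\,B(xg,g^{-1}y)=B(x,y)\,A(xg,g^{-1}y)\qquad\text{for all }x,y,g\in G.
\]
Taking $g=yb^{-1}$ gives $c_{i}=f_{i}(xy)$, where $f_{i}(z)=A(zb^{-1},b)/B(zb^{-1},b)$. As $c_{i}\in K_{2}$, we have $f_{i}\in L$. Finally $h^{r}+f_{1}h^{r-1}+\dots+f_{r}=0$, since $f\mapsto f(xy)$ is injective.
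\end{proof}

For the next two lemmas, note that if $f\in K$ and $P,Q\in K\otimes K$, then
\begin{equation}\label{slice}
Q\cdot f(xy)=P\quad\Longleftrightarrow\quad Q_{a}\cdot\lambda_{a}f=P_{a}\ \text{ for almost all }a\in G.
\end{equation}
To see this, multiply $Q\cdot f(xy)-P$ by a common denominator of the form $d_{1}(x)d_{2}(y)d_{3}(xy)$, obtaining a Nash function $D$ on $G\times G$. The left side says that $D=0$, and the right side that $D(a,\cdot\,)=0$ for almost all $a$. By definition, $f\in L$ means that the left side holds for some $P,Q$ with $Q\neq 0$.

\begin{Lemma}\label{finite}
The translates of any $f\in L$ generate a finitely generated field.
\end{Lemma}
\begin{proof}
Take $P$ and $Q\neq 0$ satisfying (\ref{slice}). By Lemma \ref{basic}(ii), $\lambda_{a}f=P_{a}/Q_{a}$ for all $a$ in a dense open semialgebraic set $U$. Let $E$ be the field generated by these $\lambda_{a}f$. It lies in the field generated by the finitely many right hand tensor factors in $P$ and $Q$. So it is finitely generated, say by $\lambda_{a_{1}}f,\dots,\lambda_{a_{k}}f$ with $a_{i}\in U$.

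For $g$ in the dense open set $V=\bigcap a_{i}^{-1}U$ we have $\lambda_{g}E\subseteq E$. Since $G=VV$, this holds for all $g\in G$. Thus the field generated by all left translates of $f$ is $E$, and is finitely generated. By symmetry, the right translates of any element of $L$ generate a finitely generated field. Apply this to each $\lambda_{a_{i}}f$.
\end{proof}

\begin{Lemma}\label{descent}
If $f\in L$ and a subfield $F$ of $K$ contains all translates of $f$, then $f(xy)\in F_{2}$.
\end{Lemma}
\begin{proof}
Take $P$ and $Q\neq 0$ satisfying (\ref{slice}), and write $Q=\sum p_{i}\otimes q_{i}$ with the $p_{i}$ linearly independent over $R$ and $q_{1}\neq 0$. Choose an $F$-linear map $\pi:K\to F$ with $\pi(q_{1})=1$. Then $P'=(1\otimes\pi)P$ and $Q'=(1\otimes\pi)Q$ lie in $K\otimes F$, and $Q'\neq 0$. Since $\lambda_{a}f\in F$, applying $\pi$ to $Q_{a}\cdot\lambda_{a}f=P_{a}$ gives $Q'_{a}\cdot\lambda_{a}f=P'_{a}$. So $Q'\cdot f(xy)=P'$ by (\ref{slice}).

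Now repeat the argument for $P',Q'$ in the first tensor factor, using right translates. We obtain $Q''\cdot f(xy)=P''$ with $P'',Q''\in F\otimes F$ and $Q''\neq 0$.
\end{proof}

\begin{Corollary}\label{field}
There is a finitely generated subfield $F$ of $K$, stable under translations and inversion, such that $K$ is algebraic over $F$ and $f(xy)\in F_{2}$ for all $f\in F$.
\end{Corollary}
\begin{proof}
Take a transcendence basis of $L$, which is finite by Lemma \ref{basic}(i). Let $F\subseteq L$ be generated by all translates of its members and of their images under inversion. Apply Lemmas \ref{large}, \ref{finite} and \ref{descent}.
\end{proof}

\noindent
{\em Step II.} Fix such an $F$, and let $X$ be a smooth integral affine variety over $R$ with function field $F$. It is geometrically integral, because $R(\sqrt{-1})$ is algebraically closed and $-1$ is not a square in $K$. The function field of $X\times X$ is $F_{2}$, so the embedding $f\mapsto f(xy)$ of $F$ in $F_{2}$ defines a dominant rational map $m:X\times X\dashrightarrow X$.

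By Corollary \ref{field}, $F_{2}$ is preserved by the substitutions $(x,xy)$ and $(xy,y)$, and by their inverses $(x,x^{-1}y)$ and $(xy^{-1},y)$. So the two maps in Fact \ref{weil} are birational. Also $m$ is associative: the function field of $X^{3}$ embeds in $K(G^{3})$ by Lemma \ref{basic}(ii), and both bracketings pull $f\in F$ back to $f(xyz)$. By Fact \ref{weil}, then, $F$ is the function field $R(H)$ of an algebraic group $H$ over $R$ whose multiplication pulls $f$ back to $f(xy)$.

Let $R[f_{1},\dots,f_{s}]\subseteq F$ be the coordinate ring of a nonempty affine open subset of $H$. On the dense open set $U\subseteq G$ where a common denominator of the $f_{i}$ does not vanish, they define a Nash map
\[
\phi=(f_{1},\dots,f_{s}):U\to H(R).
\]
By construction, $\phi$ sends almost all points into any given nonempty Zariski open subset of $H$, and the inclusion $R(H)\subseteq K$ is composition with $\phi$. Since multiplication pulls $f_{i}$ back to $f_{i}(xy)$, we have
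\begin{equation}\label{hom}
\phi(xy)=\phi(x)\phi(y)
\end{equation}
for almost all $(x,y)$, and so by continuity whenever $x,y,xy\in U$.

\begin{Lemma}\label{extend}
$\phi$ extends to a Nash homomorphism $\rho:G\to H(R)$ with finite kernel.
\end{Lemma}
\begin{proof}
For $u\in H(R)$, left translation by $u$ induces an automorphism $\mu_{u}$ of $R(H)=F$, and $\mu_{u}$ determines $u$. For $a\in U$, (\ref{hom}) gives $\phi(ay)=\phi(a)\phi(y)$ for almost all $y$, so $\lambda_{a}|_{F}=\mu_{\phi(a)}$. Any $g\in G$ is a product $ab$ with $a,b\in U$. Hence
\[
\lambda_{g}|_{F}=\mu_{\rho(g)}
\]
for a unique $\rho(g)\in H(R)$, namely $\phi(a)\phi(b)$. By uniqueness $\rho$ is a homomorphism extending $\phi$. Its graph $\{(ab,\phi(a)\phi(b)):a,b\in U\}$ is semialgebraic, and it is Nash on each open set $gU$ because $\rho(gy)=\rho(g)\phi(y)$. So $\rho$ is Nash.

If $\rho(g)=e$, then $\lambda_{g}$ fixes $F$ pointwise. So for each coordinate function $t_{i}$ of $G$, the Nash function $\lambda_{g}t_{i}$ is one of the finitely many roots in $K$ of the minimal polynomial of $t_{i}$ over $F$. The coordinates of $g$ are the values $(\lambda_{g}t_{i})(e)$, so there are only finitely many such $g$.
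\end{proof}

Both $\dim G$ and $\dim H$ equal the transcendence degree of $F$. So $\rho(G)$ is a semialgebraic subgroup of $H(R)$ of full dimension, and is therefore open and closed. Being connected, it equals $H(R)^{0}$. This proves Theorem \ref{main}.

\section{The general case}

We now recover Proposition 3.1 of \cite{HP2}. As in that paper, only the identity component needs to be affine.

\begin{Proposition}
Let $G$ be a Nash group over $R$ such that $G^{0}$ is affine. Then there are an algebraic group $H'$ over $R$ and a Nash homomorphism $G\to H'(R)$ with finite kernel, whose image is a union of connected components of $H'(R)$.
\end{Proposition}
\begin{proof}
Let $\rho:G^{0}\to H(R)$ be given by Theorem \ref{main}, and let $g_{1}=e,g_{2},\dots,g_{r}$ represent the cosets of the normal subgroup $G^{0}$. Regard the algebraic group $W=H^{r}\rtimes S_{r}$ over $R$ as the group of $r\times r$ monomial matrices with entries in $H$. For $g\in G$, let $\sigma(g)\in W(R)$ have the entry
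\[
\rho(g_{i}^{-1}gg_{j})
\]
in each position $(i,j)$ for which $g_{i}^{-1}gg_{j}\in G^{0}$. There is exactly one such position in each row and each column. The identity $g_{i}^{-1}gg'g_{k}=(g_{i}^{-1}gg_{j})(g_{j}^{-1}g'g_{k})$ shows that $\sigma$ is a homomorphism. On each coset of $G^{0}$ the positions are constant and the entries are Nash, so $\sigma$ is Nash. Looking at position $(1,1)$, we see that $\ker\sigma\subseteq\ker\rho$, which is finite.

Let $H'$ be the Zariski closure of $\sigma(G)$ in $W$. It is an algebraic subgroup over $R$ of dimension $\dim\sigma(G)$, so the subgroup $\sigma(G)$ is open and closed in $H'(R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BVO1} E. Baro, J. de Vicente and M. Otero, An extension result for maps admitting an algebraic addition theorem, arXiv:1704.08514.

\bibitem{BVO2} E. Baro, J. de Vicente and M. Otero, Locally $\C$-Nash groups, arXiv:1707.08171.

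\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\em Real Algebraic Geometry}, Springer, 1998.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, {\em N\'eron Models}, Springer, 1990.

\bibitem{FS} Y. Fang and B. Sun, Chevalley's theorem for affine Nash groups, arXiv:1506.03211.

\bibitem{Hancock} H. Hancock, {\em Lectures on the Theory of Elliptic Functions}, Wiley, 1910.

\bibitem{HP1} E. Hrushovski and A. Pillay, Groups definable in local fields and pseudo-finite fields, Israel J. Math. 85 (1994), 203--262.

\bibitem{HP2} E. Hrushovski and A. Pillay, Affine Nash groups over real closed fields, Confluentes Math. 3 (2011), 577--585; arXiv:1105.2660.

\bibitem{KK} M. Krasner and L. Kaloujnine, Produit complet des groupes de permutations et probl\`eme d'extension de groupes III, Acta Sci. Math. (Szeged) 14 (1951), 69--82.

\bibitem{Perrin} D. Perrin, {\em Sch\'emas en groupes quasi-compacts sur un corps et groupes hens\'eliens}, Publications Math\'ematiques d'Orsay, 1975.

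\bibitem{Weil} A. Weil, On algebraic groups of transformations, Amer. J. Math. 77 (1955), 355--391.

\end{thebibliography}

\end{document}
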